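# Discrete scaling symmetry for any number of fermions in a scaling trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two particles whose scattering length grows linearly with the distance from a center, $a(x)=c|x|$, are known to have a geometric spectrum. We prove that this discrete scaling symmetry extends to any number of equal-mass two-component fermions in one dimension, throughout the range $c>\pi$ conjectured by Nishida and Lee. When a two-body cutoff is removed along a geometric sequence, every transition amplitude converges without any higher-body counterterm, and the limit has exactly the two-body scale factor. The same holds for $N$ bosons at large enough slope, in particular for $N=3,4$ at $c>8$, although the symmetry was thought to be always lost for bosons.

## I. Introduction

Three bosons with an infinite scattering length have a geometric spectrum [1,2]. A basic question is whether the underlying discrete scaling symmetry survives when particles are added, or whether each larger system brings a new scale. For the Efimov effect, the evidence against a new scale is numerical, with cutoff independence tested for up to six bosons [3,4]. In a related model of trapped ions, the scale factor changes with the particle number [5]. Rigorous constructions of many-body zero-range Hamiltonians such as those of Ref. [6] rely on a lower bound for the energy, which an exact geometric spectrum excludes.

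Nishida and Lee [7] found a system in which the symmetry appears for only two particles. In their *scaling trap*, the scattering length is
$$a(x)=c|x|.\tag{1}$$
For equal masses in one dimension, they showed that the even-parity channel has a discrete scale factor for every $c>0$. The odd-parity channel acquires a different one for $c<\pi$.

They also made two predictions for more particles. For two-component fermions, they conjectured that two-body counterterms suffice and that the symmetry persists for any particle number when $c>\pi$. Their support was the absence of larger clusters in the uniform system and of resonances in a three-fermion calculation. For bosons, they concluded from the regime $c\ll1$ that the symmetry is always lost and that each particle number needs its own counterterm. We know of no later work that settles either point.

In this paper, we prove the persistence of the symmetry for any number of fermions and all $c>\pi$, in the sense stated in Sec. II C. We also show that the conclusion for bosons fails at large $c$.

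The reason can be seen as follows. A new scale requires three or more particles to fall to the center together. Suppose that the center absorbs pairs. A state that avoids absorption has no amplitude in the collapsing two-body channel near the center, and the Schrödinger equation spreads this condition out to the position of the third particle. Under this condition the kinetic energy exceeds the attraction, so larger groups cannot collapse. Complex scaling then carries the result over to a center that does not absorb.

We define the model in Sec. II, prove the energy inequality in Sec. III, and remove the cutoff in Sec. IV. The scope of the result is discussed in Sec. V.

## II. Scaling trap with a two-body cutoff

### A. Hamiltonian

In units $\hbar=2m=1$ and with $g=4/c$, the $N$-particle Hamiltonian is
$$H=-\nabla^2-g\sum_{i<j}\frac{\delta(x_i-x_j)}{|x_i|}.\tag{2}$$
For bosons, $\psi$ is symmetric. For fermions, $\psi$ takes values in $(\mathbb C^2)^{\otimes N}$ and is antisymmetric under the joint exchange of positions and spins, so all polarizations are included. We write the quadratic form of $H$ as $q=\mathcal T-g\mathcal V$ with $\mathcal T=\|\nabla\psi\|^2$.

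The interaction is singular on the set $\Sigma$ where some $\rho_{ij}=(x_i^2+x_j^2)^{1/2}$ vanishes. We regulate it by a repulsive core of size $\epsilon$:
$$H_\epsilon=H+\epsilon^2W,\qquad W=\sum_{i<j}\frac1{\rho_{ij}^4}+\xi\sum_{i<j<k}\frac1{(x_i^2+x_j^2+x_k^2)^2}.\tag{3}$$
The three-body strength $\xi\ge0$ may be zero. We include it only to show that it has no effect.

The trace inequality on a circle gives $\mathcal V\le\delta\mathcal T+C_\delta\sum\|\psi/\rho_{ij}\|^2$ for every $\delta>0$. Hence, for $|\arg\epsilon|<\pi/4$, the form of $H_\epsilon$ is closed and sectorial on $\{\psi\in H^1:\psi/\rho_{ij}^2\in L^2\}$. Such forms define an analytic family of operators, self-adjoint for real $\epsilon$ [8]. The dilatation $(D_\mu\psi)(x)=\mu^{N/2}\psi(\mu x)$ acts by
$$D_\mu H_\epsilon D_\mu^{-1}=\mu^{-2}H_{\epsilon/\mu}.\tag{4}$$

### B. Two particles

We recall the solution of Ref. [7] in polar coordinates $(\rho,\theta)$, with $\theta=0,\pi$ on the line $x_1=x_2$. The angular operator is $L_g=-\partial_\theta^2-g\delta(\theta)-g\delta(\theta-\pi)$. Its lowest eigenvalue $-s^2$, its normalized ground state $\phi$, and the scale factor $\lambda$ are given by
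$$2s\tanh\frac{\pi s}2=g,\qquad\phi\propto\cosh\left[s\left(|\theta|-\frac\pi2\right)\right],\qquad\lambda=e^{\pi/s}.\tag{5}$$

For $g\le4/\pi$ there is no other negative eigenvalue. Exchange-odd functions do not feel the interaction, and the exchange-even, parity-odd sector first acquires a zero mode at $g=4/\pi$. In the fully even sector, the second eigenvalue $\nu^2$ solves $-2\nu\tan(\pi\nu/2)=g$. The left side is negative on $(0,1)$ and decreases on $(1,7/4]$ to $1.44\ldots>4/\pi$, so $\nu>7/4$.

The radial operator in the channel $\phi$ is
$$h_\epsilon=-\partial_\rho^2-\frac1\rho\partial_\rho-\frac{s^2}{\rho^2}+\frac{\epsilon^2}{\rho^4},\tag{6}$$
and its regular zero-energy solution is $K_{is}(\epsilon/\rho)$. As is customary for limit cycles [9], we remove the cutoff along $\epsilon_n=\epsilon\lambda^{-n}$. Then $(-1)^nK_{is}(\epsilon_n/\rho)$ converges boundedly to
$$Z_\epsilon(\rho)=\frac12\left[\Gamma(is)\left(\frac{2\rho}\epsilon\right)^{is}+\Gamma(-is)\left(\frac{2\rho}\epsilon\right)^{-is}\right].\tag{7}$$
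Thus $\epsilon$ modulo powers of $\lambda$ is the two-body parameter.

### C. Main result

**Theorem.** *Let $N\ge3$, and assume*
$$c>\pi\quad\text{(fermions)},\qquad c>\max\{8,\ 2(N-\tfrac32)^{3/2}\}\quad\text{(bosons)}.\tag{8}$$
*For every $\epsilon>0$, every real $t$, and all square-integrable states $f,f'$, the limit*
$$\langle f',U_\epsilon(t)f\rangle=\lim_{n\to\infty}\langle f',e^{-itH_{\epsilon_n}}f\rangle\tag{9}$$
*exists and is independent of $\xi$. The same is true of matrix elements of the resolvent at every nonreal energy. The relation*
$$D_\mu U_\epsilon(t)D_\mu^{-1}=U_\epsilon(t/\mu^2)\quad\text{for all }t\tag{10}$$
*holds if and only if $\mu$ is an integer power of the two-body scale factor $\lambda$.*

## III. Stability of more than two particles

### A. The innermost pair

Let $r_1\le r_2\le\cdots$ be the ordered distances of the particles from the center, and let $\ell=\min(1,r_3)$. For a given pair, we use the polar coordinates above and call the other coordinates $z$. For $b\le1$, define a cone and the amplitude of the collapsing channel in it:
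$$\mathcal K(b)=\{\rho<b\min(1,|z_1|,\dots,|z_{N-2}|)\},\qquad F(\rho,z)=\int d\theta\,\phi(\theta)\psi.\tag{11}$$
In the cone, the pair is the innermost one, the minimum in Eq. (11) equals $\ell$, and neither member touches another particle. The cones of different pairs are disjoint and are related by permutations.

We set $\Pi\psi=F\phi$ in each $\mathcal K(1)$ and $\Pi\psi=0$ elsewhere. Inside a cone, $q$ has no cross terms between $\Pi\psi$ and the remainder of $\psi$. Norms of $F$ are taken with the measure $\rho\,d\rho\,dz$.

The three-dimensional Hardy inequality, summed over triples of particles, gives
$$\|\psi/\ell\|\le C\|\psi\|_{H^1}.\tag{12}$$
If $\psi\in H^1$ has $F=0$ in some cone $\mathcal K(b)$, then $\psi/\rho_{ij}\in L^2$ as well. This follows from the angular Poincaré inequality inside the cone and from Eq. (12) outside it. In particular, $\mathcal V$ and all boundary terms subtracted below are finite.

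The aim of this section is the following inequality. *Under Eq. (8), there are $b_0<1$, $\gamma>0$, and $C$ such that*
$$q(\psi)\ge\gamma\|\nabla\psi\|^2-C\|\psi\|^2\qquad\text{if }\psi\in H^1\text{ and }F=0\text{ in }\mathcal K(b_0).\tag{13}$$

Choose $g'>g$ so close to $g$ that $c'=4/g'$ still satisfies Eq. (8) and that $L_{g'}\ge9/4$ on fully even functions orthogonal to $\phi$. This is possible because $\nu>7/4$. Since $q=(1-g/g')\mathcal T+(g/g')(\mathcal T-g'\mathcal V)$, it suffices to prove
$$\mathcal T-g'\mathcal V\ge-o(1)\mathcal T-C\|\psi\|^2\qquad\text{as }b_0\to1.$$
Each coincidence $x_i=x_j=x$ borders two orderings of the particles. We assign the attraction $\beta/|x|$ to each of them, where $\beta=g'/2<2/\pi$.

Our tool is the vector-field method for Hardy inequalities [10]. Expanding $\int|\nabla\psi-\mathbf Y\psi|^2\ge0$ for a real field $\mathbf Y$ gives
$$\int_\Omega|\nabla\psi|^2\ge\oint_{\partial\Omega}\mathbf Y\cdot\mathbf n\,|\psi|^2-\int_\Omega\left(\nabla\cdot\mathbf Y+|\mathbf Y|^2\right)|\psi|^2.\tag{14}$$

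With the other particles fixed, the innermost pair $(x,y)$ moves in the square $|x|,|y|<r_3$. If $r_3>1$, its energy is at least $-C\|\psi\|^2$, because the angular form is nonnegative for $\rho<1/2$ and the coupling is bounded elsewhere. We may therefore assume $r_3\le1$ when treating this pair, and we rescale and reflect so that the third particle is at $+1$.

An exchange-even function on the square splits into parts $\psi_\pm$ of parity $\pm$. Its energy is $4[q_\Delta(\psi_+)+q_\Delta(\psi_-)]$, where
$$q_\Delta(\psi)=\int_\Delta|\nabla\psi|^2-\beta\int_0^1\frac{dx}x|\psi(x,x)|^2,\qquad\Delta=\{|y|<x<1\}.\tag{15}$$
The part $\psi_-$ vanishes on $y=-x$. The part $\psi_+$ has angular energy at least $9/(4\rho^2)$ for $\rho<b_0$.

### B. Two-component fermions

Let $P^0_{ij}$ and $P^1_{ij}$ project a pair onto the spin singlet and triplet. Antisymmetry forces $P^1_{jk}\psi=0$ at $x_j=x_k$. Because $P^0_{jk}P^0_{ij}P^0_{jk}=\frac14P^0_{jk}$, we have
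$$|P^0_{ij}\psi|^2=\tfrac14|\psi|^2,\qquad|P^1_{ij}\psi|^2=\tfrac34|\psi|^2\qquad\text{at }x_j=x_k\tag{16}$$
for any third particle $i$. As in local forms of the exclusion principle [11], we use these facts between neighboring particles.

Call the two innermost particles 1 and 2, in that order. The side of the center that does not contain particle 1 is the *far side*. Its first three particles, if present, are $u,v,w$, and the same letters denote their distances from the center. The four steps below use disjoint parts of the kinetic energy. Each one-dimensional integral moves one particle with the others fixed.

*Step 1: particles with an inner neighbor.* Let $i,j,k$ be consecutive particles on one side, counted outward, with $j\ne v$. Move $j$ from $i$ to $k$. Since $P^1_{ij}\psi$ starts from zero, the Cauchy–Schwarz inequality and Eq. (16) give
$$\int dx_j\,|P^1_{ij}\partial_j\psi|^2\ge\frac3{4|x_k-x_i|}\,|\psi|^2_{x_j=x_k}.\tag{17}$$
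The coefficient exceeds $\beta/|x_k|$. This compensates the attraction at every coincidence except $(1,2)$, $(u,v)$, and $(v,w)$.

*Step 2: particles 1 and $u$.* In the same way,
$$\int_{-r_2}^{r_2}dx_1\,|P^1_{12}\partial_1\psi|^2\ge\frac1{2r_2}|P^1_{12}\psi|^2_{x_1=-x_2}.\tag{18}$$
Equation (14) with $Y=1/(2u)$ gives
$$\int_{r_1}^vdu\,|P^1_{1u}\partial_u\psi|^2\ge\frac3{8v}|\psi|^2_{u=v}-\frac1{2r_1}|P^1_{1u}\psi|^2_{u=r_1}+\int_{r_1}^vdu\,\frac{|P^1_{1u}\psi|^2}{4u^2}.\tag{19}$$
If $v$ is absent, the upper limit is infinite and the first term is dropped. The negative term lies on configurations where the two innermost particles are at opposite points. After integrating over the other coordinates and summing over labels, it is canceled exactly by Eq. (18).

*Step 3: particle $v$.* We combine its kinetic energy with the last term of Eq. (19), and claim that
$$\int_u^wdv\left(|\partial_v\psi|^2+\frac{|P^1_{1u}\psi|^2}{4u^2}\right)\ge\frac{11}{40u}|\psi|^2_{v=u}+\frac{13}{20w}|\psi|^2_{v=w}.\tag{20}$$
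Scale to $u=1$ and put $d=w-1$. The projectors of the pairs $(1,u)$ and $(v,w)$ commute, so $\psi$ splits into four components $\varphi$. The potential $1/4$ acts on those that are triplets in $(1,u)$.

- A triplet in $(v,w)$ vanishes at $v=w$. It contributes at least $|\varphi(1)|^2/d$, and at least $|\varphi(1)|^2/2$ if the potential acts on it.
- A singlet in $(v,w)$ contributes at least $\frac2{3w}|\varphi(w)|^2-\frac2{3+d}|\varphi(1)|^2$, by Eq. (14) with $Y=1/(v+w/2)$.
- If the potential acts on such a singlet, another lower bound is $\frac12\tanh(d/4)\,[|\varphi(w)|^2+|\varphi(1)|^2]$. For $d\ge2$ the prefactor exceeds $0.23$, so this is at least $\frac{13}{20w}|\varphi(w)|^2+\frac1{10}|\varphi(1)|^2$.

The required term at $v=w$ is thus always obtained. What remains at $v=1$ is at least the expectation value of
$$\frac1dP^1_{vw}-\frac2{3+d}P^0_{vw}\quad(d\le2),\qquad\qquad\frac12P^1_{1u}-\frac25P^0_{vw}\quad(d\ge2).$$
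By Eq. (16), both are at least $(\frac38-\frac1{10})|\psi|^2=\frac{11}{40}|\psi|^2$, which proves Eq. (20). If $w$ is absent, the expectation value of $\frac12P^1_{1u}$ gives the larger coefficient $3/8$.

Since $\frac38+\frac{11}{40}=\frac{13}{20}>\frac2\pi$, the attractions at $(u,v)$ and $(v,w)$ are now compensated.

*Step 4: the innermost pair.* Particle 2 is either $u$ or the outer neighbor of particle 1. In both cases we have used only the $(1,2)$ triplet parts of the kinetic energies of particles 1 and 2. The singlet part $P^0_{12}\psi=\psi_++\psi_-$ is untouched, and it carries the whole attraction at $(1,2)$.

Step 1 also leaves a surplus. When particle 1 is at $y\in(0,1)$ and particle 2 meets the third particle at $+1$, Eq. (17) exceeds what was needed by at least
$$\left[\frac3{4(1-y)}-\frac34\right]|\psi|^2=\frac{3y}{1-y}|P^0_{12}\psi|^2.$$
This surplus appears on two sides of the square. Dividing by the four triangles, we must show that
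$$q_\Delta(\psi_+)+q_\Delta(\psi_-)+\int_0^1dy\,\frac{3y}{2(1-y)}|\psi_+(1,y)+\psi_-(1,y)|^2\ge-o(1)\int_\Delta|\nabla\psi_+|^2.\tag{21}$$

For $\psi_-$, take $\mathbf Y=\nabla\ln[\pi/4+\arctan(y/x)]$. The bracket is harmonic and vanishes on $y=-x$, where $\psi_-$ does too. The flux through the diagonal, per unit $x$, is $Y_y-Y_x=2/(\pi x)\ge\beta/x$. Dropping the positive flux through the side $x=1$ at $y<0$, we obtain
$$q_\Delta(\psi_-)\ge-\int_0^1dy\,\frac y{\Phi(y)}|\psi_-(1,y)|^2,\qquad\Phi(y)=(1+y^2)\left(\frac\pi4+\arctan y\right).\tag{22}$$

For $\psi_+$, suppose first that $b_0=1$. The part of $\Delta$ inside the unit disk contributes at least $\frac32\int d\theta\,|\psi_+|^2_{\rho=1}$, because
$$\rho|\partial_\rho\psi_+|^2+\frac9{4\rho}|\psi_+|^2\ge\frac32\partial_\rho|\psi_+|^2.$$
In the corner $\{0<y<x<1,\ \rho>1\}$, take
$$\mathbf Y=\left(\frac3{7x},\ \frac1y+\frac y{14x^2}\right),\qquad x^2\left(\nabla\cdot\mathbf Y+|\mathbf Y|^2\right)\le-\frac{12}{49}+\frac3{14}+\frac1{196}<0.$$
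The pole at $y=0$ does not contribute for smooth $\psi_+$, because the corner has width $O(y^2)$ there. The flux through the diagonal is $9/(14x)>\beta/x$. The inward flux through the arc is at most $\frac37+1+\frac1{14}=\frac32$, which the disk supplies. The flux through $x=1$ is $3/7$. Hence
$$q_\Delta(\psi_+)\ge\frac37\int_0^1dy\,|\psi_+(1,y)|^2.\tag{23}$$

For $b_0<1$, apply this argument to the triangle $b_0\Delta$. By the trace inequalities, the omitted attraction and the displacement of the boundary term are $o(1)\|\psi_+\|^2_{H^1(\Delta)}$. The condition $F=0$ excludes constants, so the Poincaré inequality bounds this error as required in Eq. (21).

Finally, the Cauchy–Schwarz inequality gives
$$\frac37|\psi_+|^2+\frac{3y}{2(1-y)}|\psi_++\psi_-|^2\ge\frac{3y}{2+5y}|\psi_-|^2.$$
Equation (21) therefore follows from
$$\Phi(y)\ge\frac23+\frac53y\qquad(0\le y\le1).\tag{24}$$
This holds because $\Phi'=1+2y(\pi/4+\arctan y)$ is increasing and the tangent to $\Phi$ at $y=0.31$ is $0.6716\ldots+(1.6733\ldots)y$. Equation (13) is thus proved for fermions, with constants independent of $N$.

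### C. Identical bosons

Here Eq. (8) gives $\beta\le1/4$ and $\beta^2(N-\frac32)^3\le1$. In each region with fixed signs and a fixed order of distances, apply Eq. (14) to the variables $r_3,\dots,r_N$ with $Y_k=-(k-2)\beta/r_3$. The flux through each wall $r_k=r_{k+1}$ with $k\ge2$ is $\beta/r_3\ge\beta/r_k$. This compensates every attraction except that of the innermost pair, at the cost of an attractive potential of strength
$$\frac1{r_3^2}\left(\beta+\beta^2\sum_{m=1}^{N-2}m^2\right)\le\frac1{r_3^2}\left(\frac14+\frac13\right)<\frac3{5r_3^2}.\tag{25}$$
It remains to show that $q_\Delta(\psi_\pm)\ge\frac35\int_\Delta|\psi_\pm|^2$.

For $\psi_-$, we have $\int_{-x}^xdy\,|\partial_y\psi_-|^2\ge|\psi_-(x,x)|^2/(2x)$, so half of the kinetic energy compensates the attraction. The other half is at least $\frac{\pi^2}8\int_\Delta|\psi_-|^2$, because $\psi_-$ has zero mean on the square.

For $\psi_+$, choose $b_0=0.99$, so that $x>0.7$ on the part of $\Delta$ with $\rho>b_0$. There take
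$$\mathbf Y=\frac1x\left(p,\ \frac{py}x+\frac{x+y}{8x}\right),\qquad p=\frac1x-1\in\left[0,\frac37\right].$$
Then $x^2(\nabla\cdot\mathbf Y+|\mathbf Y|^2)\le-\frac{13}{16}-\frac p2+2p^2<-\frac35$. The flux is $1/(4x)$ through the diagonal and zero through the other two straight sides. The inward flux through the arc, per unit angle, is at most $2p+\frac14<1.11$. After setting aside $\frac35\int|\psi_+|^2$, the disk supplies the coefficient $(\frac94-\frac35)^{1/2}>1.28$ on the arc. This proves Eq. (13) for bosons.

## IV. Removal of the cutoff

### A. Absorbing center

We first take $\epsilon=|\epsilon|e^{-i\vartheta}$ with $0<\vartheta<\pi/4$, so that the core absorbs. Absorption is a familiar way to treat an inverse square potential [2,12]. Let $\operatorname{Im}E>0$ and $\psi=(H_\epsilon-E)^{-1}f$. Constants below may depend on $N,c,\xi,\vartheta,E$, but not on $|\epsilon|$.

The imaginary part of the equation for $\psi$ reads
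$$\operatorname{Im}E\,\|\psi\|^2+\mathcal W\sin2\vartheta=\operatorname{Im}\langle f,\psi\rangle,\qquad\mathcal W=|\epsilon|^2\int W|\psi|^2.\tag{26}$$
Thus $\|\psi\|^2+\mathcal W\le C\|f\|^2$. In a cone, $F$ solves
$$(h_\epsilon+H')F=\sigma.\tag{27}$$
Here $H'$ is Eq. (2) for the coordinates $z$, and $\sigma$ is the projection on $\phi$ of $f+E\psi-\epsilon^2(W-\rho^{-4})\psi$.

Fix $b_1\in(b_0,1)$ and a small $\tau>0$. Cover $\{z:\ell>0\}$ by balls $B$ of radius $\tau\ell_Q$, where $\ell_Q$ is the value of $\ell$ at the center of the ball, such that the doubled balls have bounded overlap. Define the cells
$$Q=\{\rho<(1-10\tau)\ell_Q\}\times B,\qquad Q^*=\{\rho<(1-5\tau)\ell_Q\}\times2B.$$
For small $\tau$, the cells $Q$ cover $\mathcal K(b_1)$ and the cells $Q^*$ lie in $\mathcal K(1)$.

Let $G$ be $F$ times smooth cutoffs in $\rho$ and $z$ whose product is one on $Q$ and is supported in $Q^*$. With $\hat G$ its Fourier transform in $z$, put
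$$\mathcal N_Q=\|\nabla_zG\|^2+\int dk\,\sup_{r>0}\int_r^{2r}\frac{d\rho}\rho\left(|\hat G|^2+|\rho\partial_\rho\hat G|^2\right).\tag{28}$$
Also put $\mathcal D_Q=\|\ell\sigma\|^2_{Q^*}+\|\epsilon F/\rho^2\|^2_{Q^*}$. For all cells with $\ell_Q\ge|\epsilon|$ and every $\delta>0$,
$$\mathcal N_Q\le C\left(\|F/\ell\|^2_{Q^*}+\mathcal D_Q\right),\tag{29}$$
$$\|F/\ell\|^2_Q\le\delta\|F/\ell\|^2_{Q^*}+C_\delta\mathcal D_Q.\tag{30}$$
These estimates are derived in the Appendix. The second says that weak absorption makes $F$ small throughout the cell.

*Uniform bound.* In a cone, $0\le W-\rho^{-4}\le C\ell^{-4}$. Therefore the sum of $\mathcal D_Q$ over cells with $\ell_Q\ge|\epsilon|$ is at most $C\|f\|^2$. On the other cells, $\ell^{-2}\le C|\epsilon|^2\rho^{-4}$, so $\mathcal W$ controls $F/\ell$ directly. Summing Eq. (30) gives
$$\|F/\ell\|^2_{\mathcal K(b_1)}\le C\delta\|\psi/\ell\|^2+C_\delta\|f\|^2.$$

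Let $\chi=\chi(\rho/\ell)$ be a smooth step, equal to one on $\mathcal K(b_0)$ and zero outside $\mathcal K(b_1)$, and put $J=1-\chi\Pi$. The product rule gives the localization formula
$$q(J\psi)=\operatorname{Re}\langle J^2\psi,\,f+E\psi-\epsilon^2W\psi\rangle+\big\||\nabla\chi|\,\Pi\psi\big\|^2.\tag{31}$$
The first term is at most $C\|f\|^2$, because $W$ is comparable in a cone to $\rho^{-4}$, which commutes with $\Pi$. The second is at most $C\|F/\ell\|^2_{\mathcal K(b_1)}$.

Equation (13) applies to $J\psi$. Together with Eq. (12) and $\psi=J\psi+\chi\Pi\psi$, it yields $\|\psi/\ell\|^2\le C\delta\|\psi/\ell\|^2+C_\delta\|f\|^2$. The left side is finite because $\psi\in H^1$. Choosing $\delta$ small and using Eq. (29), we find
$$\|\psi/\ell\|^2+\|J\psi\|^2_{H^1}+\sum_{\ell_Q\ge|\epsilon|}\mathcal N_Q\le C\|f\|^2.\tag{32}$$

*Boundary condition of a limit.* Now let $\psi$ be any weak subsequential limit of $(H_{\epsilon_n}-E)^{-1}f$. It solves $(H-E)\psi=f$ away from $\Sigma$. By lower semicontinuity, it obeys Eq. (32) with the sum over all cells.

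In each cell, $h_0\hat G$ is square integrable for almost every $k$. Variation of constants then shows that $\hat G$ and $\rho\partial_\rho\hat G$ approach a combination of $\rho^{\pm is}$ and its derivative as $\rho\to0$. The supremum in Eq. (28) allows dominated convergence in $k$. Hence $F\simeq A_+(z)\rho^{is}+A_-(z)\rho^{-is}$ in mean square on the shells $r<\rho<2r$, together with its derivative, and $A_\pm\in L^2$.

At finite cutoff, $\int\rho\,d\rho\,K_{is}(\epsilon_n/\rho)\,h_{\epsilon_n}\hat G_n=0$. By the Appendix, $h_{\epsilon_n}\hat G_n$ is bounded in $L^2$ on bounded sets of $k$. We may thus pass to the limit and obtain $\int\rho\,d\rho\,Z_\epsilon h_0\hat G=0$. This integral is the Wronskian of $Z_\epsilon$ and $\hat G$ at the origin, so
$$A_+=\zeta A_-,\qquad\zeta=\frac{\Gamma(is)}{\Gamma(-is)}\left(\frac2\epsilon\right)^{2is},\qquad|\zeta|=e^{-2s\vartheta}<1.\tag{33}$$

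*Uniqueness of the limit.* Let $\psi$ now denote the difference of two limits, possibly obtained with different $\xi$. It has the properties above and solves the equation with $f=0$.

Put $\chi_\delta=\chi(\rho/\delta\ell)$ and $\psi_\delta=(1-\chi_\delta\Pi)\psi$. By Eq. (32), $\psi_\delta\in H^1$, and hence $\psi_\delta/\rho_{ij}\in L^2$. It can therefore be approximated in these norms by cutting off small values of $\min\rho_{ij}$, an operation that commutes with $\Pi$. Moreover, $\psi_\delta$ has no cross term with the singular part of $\psi$. Thus it is an admissible test function, and the imaginary part of the tested equation is
$$\operatorname{Im}E\,\langle\psi_\delta,\psi\rangle=-\binom N2\operatorname{Im}\int\rho\,d\rho\,dz\;F^\dagger\,\nabla\chi_\delta\cdot\nabla F.$$

The term with $\nabla_z\chi_\delta$ is bounded by the integral of $C|F/\ell||\nabla_zF|$ over a shrinking set, so it vanishes as $\delta\to0$. In the radial term, each cell is dominated by $C\mathcal N_Q$, and we may insert the asymptotic form of $F$. The result is
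$$\operatorname{Im}E\,\|\psi\|^2=\binom N2s\left(\|A_+\|^2-\|A_-\|^2\right)\le0.\tag{34}$$
Hence $\psi=0$. The whole sequence $(H_{\epsilon_n}-E)^{-1}$ therefore converges weakly, and its limit is independent of $\xi$.

### B. Limit cycle at real cutoff

We return to $\epsilon>0$ by complex scaling [13]. Let $f,f'$ belong to the dense set on which $D_\mu$ is entire in $\ln\mu$, and let $\operatorname{Im}E>0$. For real $\mu>0$, Eq. (4) gives
$$\langle f',(H_{\epsilon_n}-E)^{-1}f\rangle=\mu^2\langle D_{\bar\mu}f',(H_{\epsilon_n/\mu}-\mu^2E)^{-1}D_\mu f\rangle.\tag{35}$$
Fix $\vartheta\in(0,\pi/4)$ with $\arg E+2\vartheta<\pi$. For $0\le\arg\mu\le\vartheta$, the numerical range of $H_{\epsilon_n/\mu}$ lies in the closed lower half-plane, while $\mu^2E$ lies in the open upper one. Equation (35) therefore continues analytically to $\mu=e^{i\vartheta}$.

At this value of $\mu$, the right side converges by Sec. IV A. The resolvents on the left have norm at most $1/\operatorname{Im}E$, so convergence extends to all $f,f'$. Taking adjoints covers $\operatorname{Im}E<0$. We call the limit $R_\epsilon(E)$.

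It follows that the spectral measures of $H_{\epsilon_n}$ in any state converge vaguely. If $f$ is smooth and compactly supported away from the planes $x_i=x_j$, then $\|H_{\epsilon_n}f\|$ is bounded. These measures are then tight, and their Fourier transforms converge. Polarization and density give Eq. (9).

By Eq. (4), $D_\mu U_\epsilon(t)D_\mu^{-1}=U_{\epsilon/\mu}(t/\mu^2)$. A shift of $n$ shows that $U_{\epsilon/\lambda}=U_\epsilon$. This proves Eq. (10) for powers of $\lambda$.

For the converse, let $\varphi_\epsilon$ be $Z_\epsilon(\rho)\phi(\theta)$ times a smooth cutoff in $\rho$ and a smooth function of $z$, extended by the exchange symmetry. We choose it nonzero and compactly supported inside the cones, away from coincidences of the other particles. Replacing $Z_\epsilon$ by $(-1)^nK_{is}(\epsilon_n/\rho)$ gives functions with $\varphi_n\to\varphi_\epsilon$ and $H_{\epsilon_n}\varphi_n\to H\varphi_\epsilon$ in norm. Hence $R_\epsilon(E)(H-E)\varphi_\epsilon=\varphi_\epsilon$.

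If $U_\epsilon=U_{\epsilon'}$, then $R_\epsilon=R_{\epsilon'}$. Since $R_\epsilon(E)^\dagger=R_\epsilon(\bar E)$, this implies $\langle H\varphi_{\epsilon'},\varphi_\epsilon\rangle=\langle\varphi_{\epsilon'},H\varphi_\epsilon\rangle$. The Wronskian of $Z_\epsilon$ and $Z_{\epsilon'}$ must then vanish. It is proportional to $\sin[s\ln(\epsilon/\epsilon')]$, so $\epsilon/\epsilon'$ is a power of $\lambda$. This completes the proof of the theorem.

## V. Remarks on the scope of the result

We have extended the discrete scaling symmetry of the scaling trap from two particles to any number of fermions. All amplitudes follow the two-body limit cycle, and the two-body parameter is their only scale. The threshold $c=\pi$ is the natural one, because below it a second scale factor appears already for two particles [7]. The theorem thus covers the entire discretely scale-invariant phase $0<c^{-1}<1/\pi$ proposed by Nishida and Lee.

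For bosons, the loss of the symmetry depends on the slope. Our result is consistent with the resonances found in Ref. [7] at $c\ll1$, but it shows that the conclusion drawn there does not extend to all $c$. We do not expect the bosonic bound in Eq. (8) to be optimal.

The theorem has two limitations. First, it establishes convergence of amplitudes between normalizable states. We have not proved that $U_\epsilon(t)$ is unitary, which would require showing that no probability ends up in molecules at the cutoff scale. Second, we have used the cores of Eq. (3) and have not treated other regulators. The endpoint $c=\pi$, unequal masses, and higher dimensions also remain open.

## Appendix: Derivation of Eqs. (29) and (30)

Both estimates are invariant under rescaling, so we set $\ell_Q=1$ and $|\epsilon|\le1$.

We begin with one radial equation, $(h_\epsilon+\omega^2)\hat G=\hat\sigma$ with $\omega\ge1$, for a solution of finite energy. With norms in $L^2(\rho\,d\rho)$, put $\mathcal B^2=\|\epsilon\hat G/\rho^2\|^2+\omega^{-2}\|\hat\sigma\|^2$. We claim that
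$$\omega^2\|\hat G\|^2+\sup_r\int_r^{2r}\frac{d\rho}\rho\left(|\hat G|^2+|\rho\partial_\rho\hat G|^2\right)\le C\mathcal B^2.\tag{A1}$$

In the variable $t=\ln\rho$, the equation is
$$\partial_t^2\hat G+s^2\hat G=(\epsilon^2\rho^{-2}+\omega^2\rho^2)\hat G-\rho^2\hat\sigma.$$
Multiplying by $\eta^2\hat G^\dagger$ for a real cutoff $\eta(t)$ and using $\operatorname{Re}\epsilon^2>0$ gives
$$\int dt\,\eta^2\left(|\partial_t\hat G|^2+\omega^2\rho^2|\hat G|^2\right)\le C\int dt\,(\eta^2+\eta'^2)|\hat G|^2+C\omega^{-2}\|\hat\sigma\|^2.\tag{A2}$$
We treat three regions in turn, with $M$ a large constant.

1. For $\rho<2|\epsilon|$, use Eq. (A2) and $\int_{\rho<4|\epsilon|}dt\,|\hat G|^2\le16\mathcal B^2$. This also gives a point in $(|\epsilon|,2|\epsilon|)$ where $|\hat G|+|\partial_t\hat G|\le C\mathcal B$.
2. From that point to $2M/\omega$, if this interval is nonempty, the coefficient $|\epsilon|^2\rho^{-2}+\omega^2\rho^2$ has a bounded integral in $t$. Also $\int dt\,\rho^2|\hat\sigma|\le C\mathcal B$. Gronwall's inequality preserves the pointwise bound.
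3. For $\rho>2M/\omega$, use Eq. (A2) with $\eta$ supported in $\rho>M/\omega$. The term with $\eta^2$ on the right is absorbed on the left, and the term with $\eta'^2$ is already bounded.

This proves Eq. (A1).

Now write the equation for the localized function as $(h_\epsilon+1-\nabla_z^2)G=\tilde\sigma$, and measure $\tilde\sigma$ in $L^2_\rho H^{-1}_z$. The commutator with the cutoff in $z$ is bounded by $C\|F\|_{Q^*}$. The commutator with the cutoff in $\rho$ is supported away from $\rho=0$, where the usual interior energy estimate bounds it by $C(\|F\|_{Q^*}+\|\sigma\|_{Q^*})$.

The contact potentials in $H'$ have bounded coefficients on $Q^*$. By the trace inequality, they contribute at most $\delta\|\nabla_zG\|+C_\delta\|G\|$. Integrating Eq. (A1) over $k$ with $\omega^2=1+k^2$, and taking $\delta$ small, proves Eq. (29) and the same bound for $\|\tilde\sigma\|^2$.

Suppose next that Eq. (30) fails for some $\delta$. Then there is a sequence of rescaled cells and solutions with $\|F\|_Q=1$, $\|F\|_{Q^*}$ bounded, and $\mathcal D_Q\to0$. The absorption term in $\mathcal D_Q$ forces $\epsilon\to0$.

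By Eq. (29), $F$ is bounded in $H^1$ on $Q$ away from $\rho=0$, and its squared norm in $\rho<r$ is $O(r^2)$. A subsequence therefore converges strongly in $L^2(Q)$ to a nonzero limit. We may also assume that each plane carrying a contact potential of $H'$ converges or leaves the cell.

Take a smooth $\varphi(z)$ supported in a ball within $B$ that avoids the limiting planes, and put $F_\varphi=\int dz\,\varphi F$. Along the sequence, $h_\epsilon F_\varphi=F_{\nabla^2\varphi}+\sigma_\varphi$. The argument for region 1 shows that $F_\varphi$ and $\partial_tF_\varphi$ are $O(\mathcal D_Q^{1/2}+|\epsilon|)$ at some point in $(|\epsilon|,2|\epsilon|)$. Beyond that point, $\int dt\,|\epsilon|^2\rho^{-2}|F_\varphi|=O(\mathcal D_Q^{1/2})$. Variation of constants gives, in the limit,
$$F_\varphi(\rho)=-\int_0^\rho\rho'd\rho'\,\frac{\sin[s\ln(\rho/\rho')]}s\,F_{\nabla^2\varphi}(\rho').\tag{A3}$$
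The kernel is bounded by $\ln(\rho/\rho')$, so iteration yields
$$|F_\varphi(\rho)|\le C\frac{(\rho/2)^{2m}}{(m!)^2}\,\|(\nabla^2)^{m+1}\varphi\|\qquad(m=0,1,2,\dots).$$

We finish with the standard device of repeated mollification [14]. Let $\varphi_m$ be $\varphi$ convolved $m$ times with an even mollifier of radius $d/m$, where $d$ is small enough to keep the support in the ball. The total variance is at most $d^2/m$, so $\varphi_m\to\varphi$ in $L^2$. Also $\|(\nabla^2)^{m+1}\varphi_m\|\le(Cm/d)^{2m}\|\nabla^2\varphi\|$.

Hence $|F_{\varphi_m}(\rho)|\le C(C'\rho/d)^{2m}$, which tends to zero for small $\rho$. The limit $F$ thus vanishes for small $\rho$ over a smaller ball. Over that ball it solves an elliptic equation with analytic coefficients for $\rho>0$, so it vanishes for all $\rho$ in the cell. Such balls cover $B$ up to a null set. This contradicts $\|F\|_Q=1$ and proves Eq. (30).

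## References

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] L. Platter, H.-W. Hammer, and U.-G. Meißner, Phys. Rev. A **70**, 052101 (2004).

[4] B. Bazak, M. Eliyahu, and U. van Kolck, Phys. Rev. A **94**, 052502 (2016); B. Bazak *et al.*, *Four-body scale in universal few-boson systems*, arXiv:1812.00387.

[5] D. Lee *et al.*, *Time fractals and discrete scale invariance with trapped ions*, arXiv:1901.01661.

[6] G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994); T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[7] Y. Nishida and D. Lee, *Weakly bound molecules trapped with discrete scaling symmetries*, arXiv:1202.3414.

[8] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Secs. VI.2 and VII.4.

[9] H.-W. Hammer and R. Higa, *A model study of discrete scale invariance and long-range interactions*, arXiv:0804.4643.

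[10] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, and J. Tidblom, *Many-particle Hardy inequalities*, arXiv:math/0608299.

[11] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); D. Lundholm, arXiv:1805.03063.

[12] E. Nelson, J. Math. Phys. **5**, 332 (1964).

[13] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); E. Balslev and J. M. Combes, *ibid.* **22**, 280 (1971).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Secs. 1.3 and 1.4.
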